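# Anomalous heat conduction in open harmonic chains: exact steady-state laws with magnetic fields and long-range forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the steady state of a chain of $N$ charged harmonic oscillators with random velocity exchanges, placed in a magnetic field between two Langevin baths. Simulations of the nearest-neighbor chain had indicated a conductivity diverging as $N^{3/8}$. We prove that the exponent is $1/3$, and we compute the prefactor and the temperature profile. For fixed ends we also obtain the first correction, which inflates the apparent exponent when the noise is weak. We then treat couplings decaying as $r^{-\alpha}$, with mirror boundary conditions. For every $1<\alpha<3$ the exponent is $(4-\alpha)/3$ with a field and $(8-2\alpha)/(7-\alpha)$ without it. This includes the range $\alpha\le2$, where the zero-field current correlation has no thermodynamic limit.

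## I. Introduction

In many one-dimensional systems the heat conductivity of a sample of $N$ particles diverges as $N^\gamma$ [1,2]. The exponent is usually inferred from equilibrium data. If the current correlation decays as $t^{-(1-\delta)}$, one cuts the Green–Kubo integral at the time sound needs to cross the sample, and finds $\gamma=\delta$. What replaces this rule when the speed of sound is zero or infinite? Can $\gamma$ be found when the correlation function does not even exist?

These questions arise in two problems singled out in the review by Benenti, Lepri and Livi [1]. The first is a chain of equal charges in a magnetic field, for which the review reports a new universality class with $\gamma=3/8$. The second is the dependence of $\gamma$ on the range of the forces.

Here we answer both for harmonic chains with conservative noise. We work directly with the open system, at fixed noise strength and arbitrary bath temperatures. We first state the results and compare them with earlier work. The second part contains the proofs, followed by some open problems.

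## II. Anomalous transport in harmonic chains with conservative noise

The harmonic chain with momentum exchanges [3] is the standard solvable model of anomalous conduction. Its energy obeys a fractional heat equation [4]. Its steady state with fixed ends was obtained by Lepri, Mejía-Monasterio and Politi through a continuum approximation, with $\gamma=1/2$ [5]. The influence of the boundaries is studied in [6–8]. These works assume short-range forces and no field.

We consider unit masses moving in a plane, and write displacements and velocities as complex numbers $q_x,v_x$, $x=1,\dots,N$. The deterministic motion is
$$\dot q=v,\qquad \dot v=-Kq-iBv .$$
On each of the $N-1$ bonds, each Cartesian component of the two velocities is exchanged at rate $\nu>0$. The two components may be exchanged together or independently. Particles $1$ and $N$ are coupled to Langevin baths with frictions $\lambda_\pm>0$ and temperatures $T_+>T_-$, and $k_B=1$.

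The matrix $K$ has eigenvalues $\mu(k)$ and eigenvectors
$$\psi_k(x)=\sqrt{2/L}\,\cos k(x-\tfrac12),\ \ L=N\quad\text{(free ends)},\qquad
\psi_k(x)=\sqrt{2/L}\,\sin kx,\ \ L=N+1\quad\text{(fixed ends)},\tag{1}$$
where $k=\pi n/L$ and $0<n<L$. Free ends also have the uniform mode, with eigenvalue $0$. We assume that $\mu$ is even, continuous and $2\pi$-periodic, that it is positive and $C^1$ on $(0,2\pi)$, and that
$$\mu(0)=0,\qquad \frac{d\mu}{dk}\sim a\,c\,k^{a-1}\quad(k\downarrow0),\qquad 0<a\le2,\quad c>0 .\tag{2}$$
The usual nearest-neighbor chain has $\mu=4\sin^2(k/2)$, so $a=2$ and $c=1$.

Let $J$ be the stationary heat current and $\Delta T=T_+-T_-$. Define
$$\kappa_N=\frac{NJ}{\Delta T},\qquad T_x=\tfrac12\langle|v_x|^2\rangle,\qquad Z_s=\sum_{n\text{ odd}}n^{-s}=(1-2^{-s})\zeta(s),$$
and
$$\begin{aligned}
B\ne0:&\qquad \sigma=\frac a3, &\mathcal D&=\frac{\sigma c}{2|B|\cos(\pi\sigma/2)}\Big(\frac{a|B|}{2\nu}\Big)^{\sigma},\\
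B=0:&\qquad \sigma=\frac a{6-a}, &\mathcal D&=\frac{\sigma\sqrt c}{\cos(\pi\sigma/2)}\Big(\frac{a\sqrt c}{2\nu}\Big)^{\sigma}.
\end{aligned}\tag{3}$$

**Theorem 1.** *Suppose that $B\neq0$ or $a<2$. For free or fixed ends and any $\nu,\lambda_\pm>0$, as $N\to\infty$,*
$$\kappa_N\sim\mathcal A\,N^{\gamma},\qquad \gamma=1-\sigma,\qquad \mathcal A=\frac{\pi^{1+\sigma}\mathcal D}{8Z_{1+\sigma}} .\tag{4}$$
*Moreover, uniformly in $x$,*
$$T_x=\frac{T_++T_-}2+\frac{\Delta T}{2Z_{1+\sigma}}\sum_{n\text{ odd}}\frac{\cos(\pi nx/N)}{n^{1+\sigma}}+o(1).\tag{5}$$

Neither limit depends on the frictions or on the boundary condition. This contrasts with the nearest-neighbor chain at $B=0$, where the boundaries affect the leading order [6].

### A. The effect of a magnetic field

The charged chain was introduced by Tamaki, Sasada and Saito [9]. They showed that the sound velocity vanishes and that the current correlation has a $t^{-3/4}$ tail (see also [10]). Simulating the open chain with Nosé–Hoover thermostats, they fitted $\gamma=0.375\pm0.001$ and concluded that the exponent is not $1/3$. They left an analytical derivation as an open problem. The value $3/8$ was adopted in [1,2].

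Saito, Sasada and Suda [11] later derived the fractional diffusion operator $(-\Delta)^{5/6}$ for the infinite chain, by rescaling a weak-noise kinetic limit (see also [12]). Dimensional analysis of that operator suggests $\gamma=1/3$, but their result involves neither baths nor a steady state.

Theorem 1 settles the question for Langevin baths. With nearest-neighbor springs,
$$\kappa_N\sim\frac{\pi^{5/3}}{12\,Z_{5/3}}\Big(\frac{N}{|B|\nu^2}\Big)^{1/3}\approx0.386\,\Big(\frac{N}{|B|\nu^2}\Big)^{1/3}.\tag{6}$$

The result has a simple reading. The slow waves have velocity $\propto k$ and damping rate $\propto k^4$, so their mean free path reaches $N$ at $k\propto N^{-1/3}$. Their lifetime is then of order $N^{4/3}$. This is the time at which the Green–Kubo integral must be cut, in place of the $N^{3/2}$ inferred in [9].

### B. The effect of long-range couplings

Let the force on particle $x$ be $\sum_{y\in\mathbb Z\setminus\{x\}}(q_y-q_x)/|x-y|^\alpha$, with $\alpha>1$. We extend $q$ beyond the sample by mirror images. The reflection is even about $\frac12$ and $N+\frac12$ for free ends, and odd about $0$ and $N+1$ for fixed ends. Then (1) holds with
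$$\mu(k)=2\sum_{n\ge1}\frac{1-\cos nk}{n^{\alpha}} .$$
The classical small-$k$ asymptotics of this series give (2). For $1<\alpha<3$ one has $a=\alpha-1$ and $c=\pi/[\Gamma(\alpha)\sin(\pi a/2)]$. For $\alpha>3$ one has $a=2$ and $c=\zeta(\alpha-2)$. Hence
$$\gamma=\frac{4-\alpha}{3}\quad(B\neq0),\qquad\qquad \gamma=\frac{8-2\alpha}{7-\alpha}\quad(B=0),\qquad\qquad 1<\alpha<3,\tag{7}$$
and $\gamma=1/3$ for $B\ne0$, $\alpha>3$.

Earlier work on the noisy long-range chain concerns closed systems at $B=0$. Tamaki and Saito [13] computed the current correlation and found that it diverges with $N$ when $\alpha\le2$. Andreucci et al. [14] estimated the conductivity from the Green–Kubo integral above that threshold. Suda [15] derived the operator $(-\Delta)^{3/(7-\alpha)}$ for the infinite chain with $2<\alpha\le3$, and left $\alpha\le2$ open.

Equation (7) matches Suda's index where both apply. It also shows that the steady-state exponent passes smoothly through $\alpha=2$. We know of no earlier result combining long-range couplings with a field in this model.

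### C. The slow approach to the limit

The law (6) is reached very slowly, and for fixed ends the correction can be computed.

**Theorem 2.** *For the nearest-neighbor chain with fixed ends, $B\ne0$ and any $\nu,\lambda_\pm>0$,*
$$\kappa_N=\mathcal A\,N^{1/3}+\frac{\pi^2Z_{4/3}}{8Z_{5/3}^2}\Big(\nu-\frac1{2\nu}\Big)+O\big(N^{-1/3}\log N\big).\tag{8}$$

The numerical coefficient is about $1.266$. For $\nu<1/\sqrt2$ the constant term is negative, so slopes measured on a logarithmic plot approach $1/3$ from above.

The fit in [9] used $B=1$, $\nu=0.1$ and $512\le N\le8192$. Over that range the second term of (8) is between $43\%$ and $17\%$ of the first in magnitude. A sizable upward bias is therefore to be expected. We do not claim to reproduce the number $0.375$, since the thermostats differ and higher corrections may matter at these sizes.

## III. The steady state

We compare the open chain with a reference chain whose covariance equation can be solved mode by mode. The comparison is an exact identity, and its error terms are controlled by the current itself. Constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\mu,B,\nu,\lambda_\pm$.

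### A. Covariances and energy balance

Let $e_x$ be the unit vectors of velocity space, with $e_0=e_{N+1}=0$, and set $b_j=e_{j+1}-e_j$ for $0\le j\le N$. Put $g_0=\lambda_+$, $g_N=\lambda_-$, and $g_j=\nu$ otherwise. For a real profile $f=(f_0,\dots,f_N)$ define
$$\Gamma_f=\sum_j g_jf_j\,b_jb_j^T,\qquad \Gamma=\sum_j g_j\,b_jb_j^T,\qquad G(f)^2=\sum_{j<N}(f_{j+1}-f_j)^2 .$$
The matrices $\Gamma_f$ and $\Gamma$ act on velocities only.

The state is $u=(K^{1/2}q,v)\in\operatorname{Ran}K\oplus\mathbb C^N$, and we set $C=\frac12\langle uu^\dagger\rangle$. An exchange on bond $j$ adds $-b_jb_j^Tv$ to $v$, or only one Cartesian component of this vector. In both versions Itô's formula gives
$$\dot C=-MC-CM^\dagger+2\Gamma_\theta,\qquad M=\begin{pmatrix}0&-K^{1/2}\\K^{1/2}&\Gamma+iB\end{pmatrix},$$
where $\theta_0=T_+$, $\theta_N=T_-$, and $\theta_j=\frac12b_j^TCb_j$ for $0<j<N$.

The exchanges thus act as self-consistent reservoirs attached to the bonds. The corresponding equivalence for velocity flips is due to Dhar, Venkateshan and Lebowitz [16]. The mode-by-mode solution below follows the treatment of on-site reservoirs by Bonetto, Lebowitz and Lukkarinen [17].

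All eigenvalues of $M$ have positive real part. Indeed $M+M^\dagger=2\Gamma$, the matrix $\Gamma$ is positive definite on velocities, and no eigenvector has $v=0$.

In a stationary state,
$$MC+CM^\dagger=2\Gamma_\theta .\tag{9}$$
The fluxes $F_j=2g_j(\theta_j|b_j|^2-b_j^TCb_j)$ vanish for $0<j<N$. By definition $F_0=J$, and the trace of (9) gives $F_N=-J$.

Multiplying (9) by $C$ and taking the trace yields $\operatorname{Tr}\Gamma C^2=\operatorname{Tr}\Gamma_\theta C$. Therefore
$$2\sum_jg_j\|(C-\theta_j)b_j\|^2=\sum_j\theta_jF_j=J\,\Delta T .\tag{10}$$
Since $b_j^Tb_{j+1}=-1$, every Hermitian $H$ and real $f$ satisfy
$$f_j-f_{j+1}=\operatorname{Re}\big[b_{j+1}^T(H-f_j)b_j-b_j^T(H-f_{j+1})b_{j+1}\big].$$
It follows that
$$G(f)^2\lesssim\sum_jg_j\|(H-f_j)b_j\|^2 .\tag{11}$$

These relations also give existence and uniqueness of the steady state. For $T_\pm=0$ the mean energy $\operatorname{Tr}C$ is nonincreasing, and every limit point of the time averages of $C$ solves (9). By (10) and (11) such a solution has $\theta=0$, and hence $C=0$. So $C(t)\to0$, and the decay is exponential because the equation is linear and finite dimensional. The difference of two trajectories driven by the same noise follows the dynamics with $T_\pm=0$. The process therefore contracts in mean square and has a unique stationary law, with finite second moments.

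Equation (9) is linear, and for $T_+=T_-$ it is solved by a multiple of the identity. We may thus set $T_\pm=\pm\frac12$. Then (10) and (11) give $J\ge0$ and
$$\sum_j\|(C-\theta_j)b_j\|^2+G(\theta)^2\lesssim J .\tag{12}$$

### B. A solvable reference chain

Replace $g_0$ and $g_N$ by $\nu$ for fixed ends, and by $0$ for free ends. Objects built with these weights carry a superscript $0$. With $\varepsilon_j=g_j-g_j^0$,
$$M=M^0+\sum_{j=0,N}\varepsilon_jb_jb_j^T .$$
We have $\Gamma^0\psi_k=r(k)\psi_k$, where $r=s^2$ and $s(k)=2\sqrt\nu\,\sin(k/2)$. Hence $M^0$ splits into blocks
$$M_k=\begin{pmatrix}0&-\sqrt{\mu(k)}\\ \sqrt{\mu(k)}&r(k)+iB\end{pmatrix}.$$
For free ends there is also the scalar block $iB$ of the uniform mode.

Given a real profile $\varphi$, let $X$ be a Hermitian solution of $M^{0\dagger}X+XM^0=2\Gamma^0_\varphi$, and define
$$E(f,\varphi)=2\operatorname{Tr}\Gamma^0_{f\varphi}-2\operatorname{Tr}X\Gamma^0_f .$$
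The trace of (9) against $X$ gives
$$\operatorname{Tr}C\Gamma^0_\varphi=\operatorname{Tr}X\Gamma^0_\theta-\sum_{j=0,N}\varepsilon_j\operatorname{Re}\,b_j^T(C-\theta_j)Xb_j .$$
Inserting this into $\sum_j\varphi_jF_j=J(\varphi_0-\varphi_N)$, we obtain the basic identity
$$J(\varphi_0-\varphi_N)=E(\theta,\varphi)+2\sum_{j=0,N}\varepsilon_j\operatorname{Re}\big\langle(C-\theta_j)b_j,\,(X-\varphi_j)b_j\big\rangle .\tag{13}$$

Let $z_j=j$ for free ends and $z_j=j+\frac12$ for fixed ends. We take
$$\varphi_j=\cos pz_j,\qquad p=\pi n/L\in(0,\pi).$$
Formula (1) defines an eigenvector, or zero, for every $k\in(\pi/L)\mathbb Z$. From now on a prime denotes evaluation at $k'$. The product formulas for sines and cosines give
$$\Gamma^0_\varphi\psi_k=\tfrac12\sum_{k'=k\pm p}ss'\,\psi_{k'} .$$
Introduce
$$h=r+r',\quad \eta=\mu-\mu',\quad \rho=r\mu'+r'\mu,\quad Q=\eta^2+h\rho+iBh\eta,\quad \Xi=\frac{2ss'}h .$$
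Here $Q\neq0$ unless $k\equiv k'\equiv0$ modulo $2\pi$. Direct multiplication shows that
$$Y=\frac1Q\begin{pmatrix}h^2\sqrt{\mu\mu'}&-h\eta\sqrt\mu\\ h\eta\sqrt{\mu'}&Q-\eta^2\end{pmatrix}
\qquad\text{solves}\qquad M_k^\dagger Y+YM_{k'}=\begin{pmatrix}0&0\\0&h\end{pmatrix}.$$
So the block row of $X$ belonging to mode $k\in(0,\pi)$ is
$$X_k=\tfrac12\sum_{k'=k\pm p}\Xi\,Y\,\psi_{k'}^T .\tag{14}$$
For free ends we take the row of the uniform mode to be zero. The equation determines all of $X$ except the diagonal entry of that mode, so this $X$ is Hermitian.

Extend a profile $f$ to an even, $2L$-periodic function of $z$, and let $\hat f(p)$ be the average of $f\cos pz$ over one period. Summing over the $2L$ wavenumbers in $(-\pi,\pi]$,
$$f_j=\sum_p\hat f(p)\cos pz_j,\qquad G(f)^2=L\sum_p4\sin^2(p/2)\,\hat f(p)^2 .\tag{15}$$
Put $\varsigma=1$ for fixed ends and $\varsigma=-1$ for free ends. Then $\hat f(p+2\pi)=-\varsigma\hat f(p)$, and
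$$\psi_{k'}^T\Gamma^0_f\psi_k=ss'\big[\hat f(k-k')+\varsigma\hat f(k+k')\big].$$
Together with (14), this gives
$$E(f,\varphi)=\sum_{0<k<\pi}\ \sum_{k'=k\pm p}\Big(r-\frac{2rr'}hY_{22}\Big)\big[\hat f(p)+\varsigma\hat f(k+k')\big].$$

The summand vanishes at $k=0$ and $k=\pi$, and is invariant under $(k,k')\to(-k,-k')$. We may therefore sum over all $2L$ values of $k$, with $k'=k-p$. The substitution $(k,k')\to(-k',-k)$ preserves this range and the square bracket. It swaps $r$ with $r'$ and conjugates $Y_{22}$. Averaging the two expressions, we find
$$E(f,\varphi)=L\Lambda(p)\hat f(p)+\frac\varsigma2\sum_kw\,\hat f(k+k'),\tag{16}$$
where
$$w=\frac{(r-r')^2}{h}+\frac{4rr'}{h}\operatorname{Re}\frac{\eta^2}{Q},\qquad \Lambda(p)=\frac1{2L}\sum_kw .\tag{17}$$

### C. Three estimates

Write $|k|$ for the distance from $k$ to $2\pi\mathbb Z$, and set $\xi=\max(|k|,|k'|)$ and $P=|k+k'|$. The two error terms in (13) and (16) are measured by
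$$S(p)=\max_{j=0,N}\|(X-\varphi_j)b_j\|,\qquad \chi(p)^2=\frac1L\sum_{k:\,P\neq0}\frac{w^2}{P^2}.$$
Note that $w=0$ when $P=0$.

Let $\beta=a$ if $B\ne0$, and $\beta=a/2$ if $B=0$. Put $m=3+\beta-a$, so that $\sigma=\beta/m$, and put $\tau=1/(3-\beta)$. Under the hypothesis of Theorem 1,
$$\sigma<\tau\le1 .$$
For $B\neq0$ this follows from $a(3-a)<3$. For $B=0$ it follows from $\beta<1$.

**Lemma.** *Uniformly in $L$ and in $p=\pi n/L\in(0,\pi)$:*

1. *$\Lambda(p)\lesssim p^{1+\sigma}$, and $\Lambda(p)/p^{1+\sigma}\to\mathcal D$ as $p\to0$.*
2. *$\chi(p)^2\lesssim p$.*
3. *$S(p)^2\lesssim p^{\tau}\log(2\pi/p)$. For fixed ends, also $S(p)^2\lesssim p^{1+\sigma}$.*

*Proof.* We first show that
$$0\le w\lesssim\min\{\xi^2,\ p\,\xi^{\beta-1},\ p^2\xi^{a-4}\},\qquad\text{and likewise with }P\text{ in place of }p .\tag{18}$$
The version with $P$ follows from the one with $p$, because $w$ is even in $k'$.

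Since $0\le\operatorname{Re}(\eta^2/Q)\le1$, we have $0\le w\le h\asymp\xi^2$. This proves all three bounds when $\xi<2p$. When $\xi\ge2p$, assumption (2) gives
$$\rho\asymp\xi^{2+a},\qquad |r-r'|\lesssim p\,\xi,\qquad |\eta|\lesssim p\,\xi^{a-1}.$$
The third bound then follows from $|Q|\ge h\rho$. For $B=0$, the second bound is the geometric mean of the other two. For $B\ne0$, it follows from $|Q|\ge|B|h|\eta|$, which gives $w\lesssim p^2+|\eta|$.

Each value of $\xi$ or $P$ is taken by a bounded number of $k$, and $\xi\ge p/2\ge\pi/(2L)$. We can thus bound the sums $L^{-1}\sum_k$ of the powers of $\xi$ below by integrals over $p/2\le\xi\le\pi$.

*Part 1.* The last two bounds in (18) cross at $\xi=p^{1/m}$, and integrating them gives $\Lambda\lesssim p^{1+\sigma}$. For small $y_0$, the regions $\xi<y_0p^{1/m}$ and $\xi>p^{1/m}/y_0$ contribute at most a constant times $(y_0^\beta+y_0^{3-a})p^{1+\sigma}$.

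In the remaining region $p/|k|\to0$ as $p\to0$. Hence $r\sim r'\sim\nu k^2$, $\rho\sim2\nu c|k|^{2+a}$ and $|\eta|\sim ac|k|^{a-1}p$. The first term of $w$ is negligible there. If $B\ne0$, also $\eta^2/(h\rho)\asymp|k|^a\to0$. Uniformly in this region, we obtain
$$w\sim n_b\,\frac{R\,v_g^2p^2}{R^2+v_g^2p^2},$$
where
$$(n_b,v_g,R)=\begin{cases}\big(1,\ ac|k|^{a-1}/|B|,\ 2\nu c|k|^{2+a}/B^2\big),&B\ne0,\\[2pt]\big(2,\ \tfrac a2\sqrt c\,|k|^{a/2-1},\ \nu k^2\big),&B=0.\end{cases}$$
These are the number of slow branches, their group velocity and their damping rate.

The mesh $\pi/L\le p$ is negligible on the scale $p^{1/m}$, so the sum becomes an integral. Put $\ell=v_g/R$. The frequency $\omega=\int_0^kv_g$ equals $\Omega\,\ell^{-\sigma}$, with
$$\Omega=\frac c{|B|}\Big(\frac{a|B|}{2\nu}\Big)^\sigma\quad(B\ne0),\qquad \Omega=\sqrt c\,\Big(\frac{a\sqrt c}{2\nu}\Big)^\sigma\quad(B=0).$$
Letting $y_0\to0$ after $p\to0$,
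$$\Lambda(p)\sim\frac{n_b}\pi\int_0^\infty\frac{\ell p^2\,d\omega}{1+\ell^2p^2}
=\frac{n_b\sigma\Omega}{\pi}\,p^{1+\sigma}\int_0^\infty\frac{y^{-\sigma}dy}{1+y^2}
=\frac{n_b\sigma\Omega}{2\cos(\pi\sigma/2)}\,p^{1+\sigma}.$$
The last coefficient is the constant $\mathcal D$ of (3).

*Part 2.* We apply (18) in three regions.

- If $\xi\ge1$, then $w\lesssim\min(p^2,P^2)\le pP$. The contribution to $\chi^2$ is $O(p^2)$.
- If $2p\le\xi<1$, then $P\ge\xi$, so $w/P\lesssim\min(\xi,p^2\xi^{a-5})$. The contribution is $O(p^{6/(6-a)})$.
- If $\xi<2p$, then $w\lesssim\min(p^2,P^2p^{a-4})$, so $w^2/P^2\lesssim p^4/(P+p^{3-a/2})^2$. Summing over $P>0$ gives $O(p^{1+a/2})$.

All three contributions are $O(p)$.

*Part 3.* By reflection symmetry it suffices to take $j=0$. The average of $\psi_{k+p}(1)$ and $\psi_{k-p}(1)$ differs from $\varphi_0\psi_k(1)$ by $O(p^2L^{-1/2})$. By (14), the component of $(X-\varphi_0)b_0$ on mode $k\in(0,\pi)$ is therefore
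$$\tfrac12\sum_{k'=k\pm p}\psi_{k'}(1)\,(\Xi Y-I)\,\hat e+O(p^2L^{-1/2}),\qquad \hat e=(0,1)^T .$$
Using $\Xi^2\le1$ and $\Xi^2h^2\mu=4rr'\mu\le4h\rho$, we get
$$\Xi^2\,|(Y-I)\hat e|^2=\Xi^2\,\frac{\eta^2(h^2\mu+\eta^2)}{|Q|^2}\le4\operatorname{Re}\frac{\eta^2}Q .$$
The right side is at most $4$, and it is $O(w/\xi^2)$ when $\xi\ge2p$. Also $|1-\Xi|=(s-s')^2/h\lesssim p^2/\xi^2$. In all cases,
$$|(\Xi Y-I)\hat e|^2\lesssim\frac w{\xi^2}+\frac{p^4}{\xi^4}.$$
The uniform mode, if present, adds $1/L\lesssim p$ to $S^2$. Since $|\psi_{k'}(1)|^2\le2/L$,
$$S(p)^2\lesssim p+\int_{p/2}^\pi\Big[\min(1,p\,\xi^{\beta-3})+\frac{p^4}{\xi^4}\Big]d\xi\lesssim p^\tau\log\frac{2\pi}p .$$
For fixed ends there is no uniform mode, and $|\psi_{k'}(1)|^2\le2\xi^2/L$. This gives $S^2\lesssim\Lambda+p^3\lesssim p^{1+\sigma}$. ∎

### D. Current and temperature profile

We now prove Theorem 1. Fix $\tau_1$ with $\sigma<\tau_1<\min(\tau,2\sigma)$.

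By Cauchy–Schwarz and (15), the last term of (16) is $O(\chi(p)G(f))$. Also $\varphi_N=(-1)^n\varphi_0$. Combining (12), (13), (16) and the Lemma,
$$L\Lambda(p)\hat\theta(p)=J\big[1-(-1)^n\big]\cos pz_0+O\big(\sqrt J\,p^{\tau_1/2}\big).\tag{19}$$

Put $\mathcal J=L^\sigma J$ and $p_0=L^{-\sigma/2}$, and reconstruct $\theta$ from (15). By Cauchy–Schwarz and (12), the modes with $|p|>p_0$ contribute at most
$$\sum_{|p|>p_0}|\hat\theta(p)|\lesssim G(\theta)\,p_0^{-1/2}\lesssim\sqrt{\mathcal J}\,L^{-\sigma/4}.$$
For $0<p\le p_0$, Part 1 of the Lemma gives uniformly
$$L\Lambda(p)=\mathcal D\,(\pi n)^{1+\sigma}L^{-\sigma}\,(1+o(1)).$$
The errors in (19) then add up to at most a constant times
$$\sqrt J\,L^{\sigma-\tau_1/2}\sum_{n\ge1}n^{\tau_1/2-1-\sigma}\lesssim\sqrt{\mathcal J}\,L^{(\sigma-\tau_1)/2}.$$
Consequently, uniformly in $j$,
$$\theta_j=\hat\theta(0)+\frac{4\mathcal J}{\pi^{1+\sigma}\mathcal D}\Big[\sum_{n\text{ odd}}\frac{\cos(\pi nz_j/L)}{n^{1+\sigma}}+o(1)\Big]+o(1)\sqrt{\mathcal J}.\tag{20}$$

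Subtract the equations for $j=0$ and $j=N$, where $\theta_j=\pm\frac12$. This gives
$$1=\mathcal J\big(\mathcal A^{-1}+o(1)\big)+o(1)\sqrt{\mathcal J}.$$
Thus $\mathcal J$ is bounded and tends to $\mathcal A$, which is (4). Adding the same two equations gives $\hat\theta(0)\to0$. So $\theta_j$ converges uniformly to the profile in (5).

It remains to pass from $\theta_x$ to $T_x$. From
$$C=2\int_0^\infty e^{-Mt}\,\Gamma_\theta\,e^{-M^\dagger t}dt$$
we get $\|C\|\le\max_j|\theta_j|$, which is bounded. Fix $x$ and put $y(i)=e_x^T(C-\theta_x)e_i$, so that $y(0)=0$ and $\|y\|_2\lesssim1$. For $0\le j<N$,
$$y(j+1)-y(j)=e_x^T(C-\theta_j)b_j+(\theta_j-\theta_x)\,e_x^Tb_j .$$
The last term is nonzero only for $j=x-1$. By (12), $\|\nabla y\|_2^2\lesssim J$. Therefore
$$|T_x-\theta_x|^2=|y(x)|^2\le2\|y\|_2\|\nabla y\|_2\lesssim\sqrt J\to0,$$
which proves (5). ∎

As a check on the constants, take $B=0$ and nearest-neighbor springs with fixed ends. The second bound in Part 3 lets the same proof run with $\tau_1=3/4$. It gives the current $\pi^{3/2}\Delta T/[8(\sqrt8-1)\zeta(\frac32)\sqrt{\nu N}]$ per Cartesian component, as found in [5].

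### E. The constant term

We now prove Theorem 2. Here $\mu=d(k):=4\sin^2(k/2)$, $\sigma=\frac23$ and $\mathcal D=\frac23(|B|\nu^2)^{-1/3}$. The ends are fixed.

**Expansion of $\Lambda$.** We claim that
$$\Lambda(p)=\mathcal Dp^{5/3}+\kappa_*p^2+O(p^{7/3}),\qquad \kappa_*=\nu-\frac1{2\nu}.\tag{21}$$
It suffices to consider small $p$.

The function $w$ is rational in $e^{ik}$, of degree bounded independently of $p$. Its total variation is therefore at most a constant times its maximum, which is $O(p^{4/3})$ by (18). Replacing the sum in (17) by an integral costs $O(p^{4/3}/L)=O(p^{7/3})$.

Shift the integration variable so that the two wavenumbers are $k\pm p/2$. The region $|k|\le2p$ contributes $O(p^3)$, both to the integral of $w$ and to the approximations used below. Outside it, up to factors $1+O(p^2/k^2)$,
$$\eta^2=4p^2\sin^2k,\qquad h=2\nu d,\qquad rr'=\nu^2d^2,\qquad \rho=2\nu d^2 .$$
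Since $r-r'=\nu\eta$, the first term of $w$ is $2\nu p^2\cos^2(k/2)+O(p^4/k^2)$. It contributes $\nu p^2+O(p^3)$.

In the second term, replace $Q$ by $Q-\eta^2$. Since $|Q|\ge|Q-\eta^2|$, the change is at most a constant times
$$\frac{k^2\eta^4}{k^4(k^8+\eta^2)}\lesssim\min(p^2,p^4k^{-6}),$$
whose integral is $O(p^{7/3})$. What remains is $w_*\,(1+O(p^2/k^2))$, where, with $t=2\tan(k/2)$,
$$\frac1{w_*}=\frac{\nu t^2}{2p^2}+\frac{B^2(1+t^2/4)^2}{2\nu t^4}.$$
Because $w_*\lesssim\min(k^4,p^2k^{-2})$, the factor $1+O(p^2/k^2)$ costs $O(p^3)$.

Define $W$ by $1/W=\nu t^2/(2p^2)+B^2/(2\nu t^4)$. Then $0\le W-w_*\lesssim W^2(1+t^{-2})$, and the integral of the right side over $t$ is $O(p^{7/3})$. Finally $dk=dt/(1+t^2/4)$, and
$$\int_{\mathbb R}\frac{W\,dt}{2\pi(1+t^2/4)}=\int_{\mathbb R}\frac{W\,dt}{2\pi}-\frac{p^2}{2\nu}\int_{\mathbb R}\frac{dt}{2\pi(1+t^2/4)\,[1+B^2p^2/(\nu^2t^6)]}
=\mathcal Dp^{5/3}-\frac{p^2}{2\nu}+O(p^{7/3}).$$
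This proves (21).

The first term of $w$ alone gives $\Lambda\ge\nu\sin^2(p/2)$. Together with (21), this shows that $\Lambda\asymp p^{5/3}$ on all of $(0,\pi)$. Define $J_*$ by
$$\frac1{J_*}=\frac8L\sum_{n\text{ odd},\,n<L}\frac{\cos^2(p/2)}{\Lambda(p)} .$$
Inserting $1/\Lambda=p^{-5/3}/\mathcal D-\kappa_*p^{-4/3}/\mathcal D^2+O(1/p)$ yields
$$\frac1{J_*}=\frac{8Z_{5/3}}{\pi^{5/3}\mathcal D}\,L^{2/3}-\frac{8Z_{4/3}\,\kappa_*}{\pi^{4/3}\mathcal D^2}\,L^{1/3}+O(\log L).\tag{22}$$

**Comparison with the true current.** Consider the trial profile
$$\theta^*_j=\sum_{n\text{ odd},\,n<L}A_p\cos pz_j,\qquad A_p=\frac{4J_*\cos(p/2)}{L\Lambda(p)} .$$
It equals $\pm\frac12$ at the two ends. Let $X^*$ be the corresponding combination of the matrices (14). Part 3 of the Lemma gives, for $j=0,N$,
$$\|(X^*-\theta_j^*)b_j\|\le\sum_pA_pS(p)\lesssim\frac{J_*}L\sum_pp^{-5/6}\lesssim J_* .\tag{23}$$

Let $G_1(f)=\sum_p|p|\,|\hat f(p)|$. By Cauchy–Schwarz, $G_1(f)\lesssim G(f)$. Moreover $G_1(\theta^*)=\sum_ppA_p\lesssim J_*$.

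In the present case $(r-r')^2/h\le\nu|\eta|$ and $|Q|\ge|B|h|\eta|$, so $w\lesssim|\eta|\le pP$. Summing (16) with weights $A_p$ therefore gives, for every $f$,
$$E(f,\theta^*)=J_*(f_0-f_N)+O\big(J_*G_1(f)\big).\tag{24}$$

Let $U$ reverse the sign of the position components, and put $C^*=U\overline{X^*}U$. Then
$$M^0C^*+C^*M^{0\dagger}=2\Gamma^0_{\theta^*},\qquad \operatorname{Tr}C^*\Gamma_f^0=\operatorname{Tr}X^*\Gamma_f^0 .$$
The vectors $y_j=(C^*-\theta^*_j)b_j$, $j=0,N$, also obey the bound (23).

Set $H=C-C^*$ and $f=\theta-\theta^*$, so that $f_0=f_N=0$. Subtracting the equations for $C$ and $C^*$,
$$MH+HM^\dagger=2\Gamma_f-\sum_{j=0,N}\varepsilon_j\big(b_jy_j^\dagger+y_jb_j^T\big).$$
Take the trace against $H$, as in (10), and use $\sum_jf_jF_j=0$. The result is
$$\mathcal E^2:=\sum_jg_j\|(H-f_j)b_j\|^2=-\tfrac12E(f,\theta^*)-\sum_{j=0,N}\varepsilon_j\operatorname{Re}\langle y_j,Hb_j\rangle .$$
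By (11), (23) and (24), the right side is $O(J_*\mathcal E)$. Hence $\mathcal E\lesssim J_*$.

It follows that $G_1(\theta)\le G_1(f)+G_1(\theta^*)\lesssim J_*$, and that $\|(C-\theta_j)b_j\|\lesssim J_*$ for $j=0,N$. Identity (13) with $\varphi=\theta^*$, together with (23) and (24), now gives
$$J=J_*+O(J_*^2).$$
Thus $\kappa_N=NJ_*+O(N^{-1/3})$, and inverting (22) proves (8). ∎

### F. Open problems

- The proofs use Langevin baths. With the Nosé–Hoover thermostats of [9] the covariance equations do not close. The independence of (4) from the frictions suggests the same law, but we have not proved it.
- The constant term (8) is established only for fixed ends. For free ends we expect it to depend on $\lambda_\pm$.
- For long-range forces we used mirror boundary conditions. Couplings simply cut off at the ends are not covered, nor is the marginal value $\alpha=3$.
- We do not know whether the exponents (7) survive anharmonic forces.

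## IV. Overview

For the chains studied here, the steady-state exponent is fixed by the waves whose mean free path is comparable with the sample. If their frequency scales as $k^\beta$ and their mean free path as $k^{-m}$, then $\gamma=1-\beta/m$. This rule needs neither a finite speed of sound nor a well-defined current correlation.

In a magnetic field it gives $\gamma=1/3$ in place of $3/8$, with a large finite-size correction at weak noise. With long-range forces it gives the two continuous families (7). Whether a similar rule holds for deterministic anharmonic chains in these settings remains open.
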